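\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\ve}{\varepsilon}

\title{Finite Complete Rewriting Systems and Free Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a free factor of a monoid with a finite complete rewriting
system need not have such a system. This answers a question of Otto and
of Pride and Wang. Our example $M$ is a finitely presented submonoid of
a right-angled Artin group. It has no finite complete rewriting system
on any generating set, while $M*\Z$ and $M*\Z_2$ have one. More
generally, if $B$ has a finite complete rewriting system, then $M*B$ has
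one precisely when $B$ contains a non-trivial one-sided unit.
\end{abstract}

\maketitle
\tableofcontents

%
\section{Introduction}\label{s_intro}
%

A finite complete rewriting system for a monoid is a finite presentation
whose relations are oriented so that every word reduces, in whatever
order they are applied, to a unique normal form. The existence of such
a system depends on the generating set, \cite{KN}. We say that a monoid
{\em is FCRS} if it has one on some finite generating set.

If $N$ and $B$ are FCRS then so is their free product $N*B$, since one
can take the disjoint union of the two systems. This paper is concerned
with the converse, and with two related questions.
\begin{enumerate}
\item Is every free factor of an FCRS monoid FCRS?
\item Is every retract of an FCRS monoid FCRS?
\item Is the kernel of a homomorphism from an FCRS monoid onto a finite
group FCRS?
\end{enumerate}
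Here the kernel is the preimage of the identity. Question (1) asks
whether the property is modular, in the terminology of Otto, \cite{Ot}.
It was studied by him and by Pride and Wang, \cite{PW}, who proved that
the answer is positive when the factors have no non-trivial left
invertible elements. To our knowledge, the general case has remained
open. Question (3) is the monoid form of a well known problem on
subgroups of finite index. For groups, the property is known to pass in
the other direction, from such a subgroup to the whole group, \cite{GS}.

All three answers are negative. Say that a monoid $B$ {\em has no
one-sided units} if $uv=1$ in $B$ implies $u=v=1$.

\begin{theorem}\label{main}
There is a finitely presented monoid $M$ such that\\
(1) $M$ embeds in a right-angled Artin group,\\
(2) $M$ is not FCRS,\\
(3) $M*B$ is FCRS for every FCRS monoid $B$ which has a non-trivial
one-sided unit. In particular, $M*\Z$ and $M*\Z_2$ are FCRS.
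\end{theorem}

It follows that an FCRS monoid $B$ can be cancelled from all free
products, as far as this property is concerned, if and only if it has
no one-sided units. This statement and the answers to (2) and (3) are
given in Section \ref{s_appl}. Our monoid is not a group, and we do not
settle the three questions for groups.

The usual ways to prove that a monoid is not FCRS are homological
finiteness, \cite{Sq}, finite derivation type, \cite{SOK}, and pumping
arguments for the language of normal forms, \cite{OKK,CGM}. Here we need
an obstruction which disappears after taking a free product with $\Z_2$.
We also start from pumping, but we then count the ways in which a normal
form can enter and leave a long periodic subword. These numbers are
non-negative and satisfy linear constraints, which for $M$ are
inconsistent. This is done in Section \ref{s_no}.

The monoid $M$ is defined in Section \ref{s_M}. It has two natural sets
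of reduction rules, and the choice between them depends on a letter
which may lie arbitrarily far to the left. In $M*B$ that information can
be passed along a word, by replacing letters with their conjugates by an
element of $B$. This leads to the systems of Section \ref{s_yes}.

%
\section{Rewriting systems}\label{s_rew}
%

We recall the basic notions, following \cite{BO}. Let $\Delta$ be a
finite alphabet and let $\Delta^*\to N$ be a homomorphism onto a monoid
$N$. The image of a word is its {\em value}. A {\em rule} $l\to r$ is a
pair of words of equal value. It is applied to a word by replacing a
subword $l$ with $r$. (Subwords always consist of consecutive letters.)
A word is {\em irreducible} with respect to a set of rules if none of
them applies to it. A set of rules is {\em terminating} if no word
admits an infinite sequence of applications. It is a {\em complete
rewriting system for $N$} if it is terminating and distinct irreducible
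words have distinct values. In that case the rules form a presentation
of $N$, and every element of $N$ is the value of exactly one irreducible
word, its {\em normal form}. The normal form of $1$ is the empty word,
$\emptyset$.

We will use the following form of Newman's Diamond Lemma, \cite{Ne,BO}.
A terminating set of rules is complete for the monoid it presents
provided that, whenever two left sides overlap in a word, the two
resulting words can be reduced to a common one.

The next statement is the positive part of the answer to question (1).
It is essentially the result of \cite{PW} mentioned above.

\begin{lemma}\label{face}
If $B$ has no one-sided units and $N*B$ is FCRS, then $N$ is FCRS.
\end{lemma}

\begin{proof}
A product of elements of $B$ equals $1$ only if all of them do. Hence
$N$ is the kernel of the projection $N*B\to B$, and a product in $N*B$
lies in $N$ only if all its factors do. Take a finite complete system
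for $N*B$. The words with values in $N$ are precisely the words in the
letters with values in $N$. These letters, together with the rules whose
sides have values in $N$, form a complete system for $N$.
\end{proof}

%
\section{The monoid $M$}\label{s_M}
%

Throughout the paper, the indices $r,r'$ range over $\{1,2,3\}$.

\begin{definition}
Let $M$ be the monoid with generators $b,p_r,q_r,w_r,z_r,x_r,y_r$ and
relations
$$bp_r=p_rb,\qquad bq_r=q_rb,\qquad p_rq_{r'}=q_{r'}p_r,\qquad
p_rw_r=q_rz_r,$$
$$x_1p_1=x_2p_2=x_3p_3,\qquad y_1q_1=y_2q_2=y_3q_3.$$
\end{definition}

Denote the set of generators by $E$ and let $A=\{b,p_r,q_r,w_r,z_r\}$.
Every generator has one of three {\em types}: it lies in $A$, or it is
an $x_r$, or it is a $y_r$. The relations preserve the length of a word
and the type of the letter in each position. In particular, elements of
$M$ have well defined lengths, and $M$ has no one-sided units. The
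presentation is invariant under the {\em symmetry} which fixes $b$ and
exchanges $p_r\leftrightarrow q_r$, $w_r\leftrightarrow z_r$,
$x_r\leftrightarrow y_r$.

%
\subsection{Two sets of rules}\label{ss_two}
%

Let $R_0$ consist of the rules
$$bp_r\to p_rb,\qquad q_rb\to bq_r,\qquad q_rp_{r'}\to p_{r'}q_r,\qquad
q_rz_r\to p_rw_r,$$
$$x_2p_2\to x_1p_1,\qquad x_3p_3\to x_1p_1,$$
and let $R_1$ be the image of $R_0$ under the symmetry. Choose a linear
order $<_0$ on $E$ in which $p_r<_0b<_0q_{r'}$ and $x_1<_0x_2<_0x_3$, and
let $<_1$ be its image under the symmetry. Each rule of $R_\mu$
preserves length and decreases its first letter with respect to
$<_\mu$. Therefore $R_\mu$ is terminating. The only overlaps in $R_0$
are the words $q_rbp_{r'}$, and both reductions of such a word lead to
$p_{r'}bq_r$. By the Diamond Lemma, each of $R_0,R_1$ is complete for the
monoid it presents. Note that they generate the same congruence on
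$A^*$.

Cut a word in $E^*$ immediately before each of its letters $x_r$ and
$y_r$. This divides it into {\em pieces}: an initial piece in $A^*$,
possibly empty, followed by {\em $x$-pieces} in $x_rA^*$ and
{\em $y$-pieces} in $y_rA^*$. For $\mu\in\{0,1\}$, call the word
{\em $\mu$-reduced} if its initial piece is $R_\mu$-irreducible, its
$x$-pieces are $R_0$-irreducible, and its $y$-pieces are
$R_1$-irreducible.

\begin{lemma}\label{reduced}
For each $\mu\in\{0,1\}$, every element of $M$ is the value of exactly
one $\mu$-reduced word.
\end{lemma}

\begin{proof}
Each side of each relation has two letters, the second of which lies in
$A$. Hence relations are always applied inside a single piece, and they
preserve the division into pieces. On $x$-pieces they generate the same
equivalence as $R_0$, on $y$-pieces the same as $R_1$, and on the initial
piece the same as either of them. The statement now follows from the
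completeness of $R_0$ and $R_1$.
\end{proof}

%
\subsection{An embedding into a group}
%

Let $F_p$, $F_q$ and $F$ be the free groups on $\{p_r\}$, on $\{q_r\}$
and on $\{X,Y,W_1,W_2,W_3\}$, respectively. Then
$G=F*(F_p\times F_q\times\langle b\rangle)$ is a right-angled Artin group.
The assignment which fixes $b,p_r,q_r$ and sends
$$x_r\mapsto Xp_r^{-1},\qquad y_r\mapsto Yq_r^{-1},\qquad
w_r\mapsto p_r^{-1}W_r,\qquad z_r\mapsto q_r^{-1}W_r$$
respects the relations, so it defines a homomorphism $\phi:M\to G$.

\begin{proposition}\label{embed}
$\phi$ is injective.
\end{proposition}

\begin{proof}
We recover a $0$-reduced word from its image. Write the word as
$C_0e_1C_1\cdots e_mC_m$, where the $C_i$ are words in $b,p_r,q_r$ and
each $e_i$ is one of $x_r,y_r,w_r,z_r$. Its image is
$$g_0Z_1g_1\cdots Z_mg_m,\qquad Z_i\in\{X,Y,W_1,W_2,W_3\},\qquad
g_i=\sigma_i^{-1}C_i\tau_i^{-1}.$$
Here $\sigma_i=p_r$ if $e_i=x_r$, $\sigma_i=q_r$ if $e_i=y_r$, and
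$\sigma_i=1$ otherwise. Similarly, $\tau_i=p_r$ if $e_{i+1}=w_r$,
$\tau_i=q_r$ if $e_{i+1}=z_r$, and $\tau_i=1$ otherwise. Since the
generators of $F$ occur with positive exponents only, the image
determines all $Z_i$ and $g_i$. It is enough to show that these determine
$\sigma_i$, $C_i$ and $\tau_i$.

The sequence $Z_1,\dots,Z_m$ tells whether $C_i$ lies in a $y$-piece.
Assume that it does not, the other case being symmetric. Then
$C_i=Pb^nQ$, for positive words $P\in F_p$ and $Q\in F_q$, possibly
empty. If $e_{i+1}=z_r$ then $Q$ does not end with $q_r$. Thus, for
$Z_{i+1}=W_r$, we have $\tau_i=p_r$ if the $F_q$-coordinate of $g_i$ is a
positive word, and $\tau_i=q_r$ if it is not. In all other cases
$\tau_i=1$. Hence we know $\tau_i$, and therefore also $Q$, $n$ and
$\sigma_i^{-1}P$.

Unless $Z_i=X$, we have $\sigma_i=1$. If $Z_i=X$, then either the reduced
form of $\sigma_i^{-1}P$ begins with $\sigma_i^{-1}$, or it is positive.
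In the latter case $P$ begins with $\sigma_i$, and $R_0$-irreducibility
forces $\sigma_i=p_1$. So $\sigma_i$ and $P$ are determined as well.
\end{proof}

%
\section{Heads and tails}\label{s_no}
%

\begin{theorem}\label{no}
$M$ is not FCRS.
\end{theorem}

The proof takes up this section. Suppose that $M$ has a finite complete
system on an alphabet $\Delta$. Let $L$ be the set of irreducible words,
and let $\ell\geq1$ bound the lengths of the left sides of the rules.
A word lies in $L$ if and only if all its subwords of length at most
$\ell$ do. Letters of value $1$ do not occur in words of $L$. Call a
letter {\em neutral} if its value is $b^i$ for some $i\geq1$.

\begin{lemma}\label{letter}
There is exactly one neutral letter $c$ all of whose powers lie in $L$.
Every sufficiently long word of $L$ consisting of neutral letters
contains $c^\ell$.
\end{lemma}

\begin{proof}
Consider a word of $L$ consisting of neutral letters. If it is long
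enough, then it has equal subwords of length $\ell$ starting at two
positions $i<j$. Let $\gamma$ be the subword in positions
$i,\dots,j-1$. The subword in positions $i,\dots,j+\ell-1$ is a prefix of
$\gamma\gamma\gamma\cdots$, and it contains all subwords of length
$\ell$ of this infinite word. Hence all finite subwords of
$\gamma\gamma\gamma\cdots$ lie in $L$. Among them are the cyclic
permutations of $\gamma$. These have equal values, so they coincide.
Therefore $\gamma$ is a power of a single letter $c$, all powers of $c$
lie in $L$, and our word contains $c^\ell$.

No relation of $M$ applies to $b^n$, so its normal form consists of
neutral letters. Taking $n$ large, we see that a letter $c$ as in the
statement exists. If $c$ and $c'$ are two such letters, of values $b^k$
and $b^{k'}$, then $c^{k'}$ and $(c')^k$ are irreducible words of equal
value. Hence $c=c'$.
\end{proof}

Let $b^k$ be the value of $c$. A {\em long run} in a word is a maximal
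subword of the form $c^j$ with $j\geq\ell$. A {\em head} is a word
$\alpha$ such that $\alpha c^\ell\in L$, and $\alpha$ neither contains
$c^\ell$ nor ends with $c$. A {\em tail} is a word $\omega$ such that
$c^\ell\omega\in L$, and $\omega$ neither contains $c^\ell$ nor begins
with $c$. The empty word is both a head and a tail.

For every head $\alpha$, every tail $\omega$ and every $j\geq\ell$, the
word $\alpha c^j\omega$ lies in $L$, because each of its subwords of
length at most $\ell$ occurs in $\alpha c^\ell$ or in $c^\ell\omega$. This
word has just one long run, so it determines $\alpha$, $j$ and $\omega$.
We say that the pair $(\alpha,\omega)$ {\em produces} the values of the
words $\alpha c^j\omega$, $j\geq\ell$.

\begin{lemma}\label{count}
Let $f,g\in M$, and let $\mathcal P$ be a set of pairs $(\alpha,\omega)$
which produce only elements of the form $fb^ng$. Then
$|\mathcal P|\leq k$. If these pairs produce $fb^ng$ for all large $n$,
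then $|\mathcal P|=k$.
\end{lemma}

\begin{proof}
An element $fb^ng$ is determined by its length. The lengths of the
elements produced by one pair form an infinite arithmetic progression
of difference $k$. Since normal forms are unique, the progressions of
different pairs are disjoint, and so they lie in different residue
classes modulo $k$. Under the last assumption all classes occur.
\end{proof}

\begin{lemma}\label{onerun}
For large $n$, the normal form of each of the elements
$$b^n,\quad x_rb^n,\quad y_rb^n,\quad b^nw_r,\quad b^nz_r,\quad
p_rb^n,\quad q_rb^n$$
has exactly one long run.
\end{lemma}

\begin{proof}
No relation of $M$ applies to the first five words. The only words in
$E^*$ of value $p_rb^n$ are $b^ip_rb^{n-i}$, and similarly for $q_rb^n$.
Hence the normal form has at most one letter which is not neutral. That
letter is the first one for $x_rb^n$ and $y_rb^n$, and the last one for
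$b^nw_r$ and $b^nz_r$. In the two remaining cases its value is $p_rb^i$
or $q_rb^i$.

The length of the normal form tends to infinity with $n$, so by Lemma
\ref{letter} it has a long run. Suppose that it has two. The value of
the subword between them commutes with $b$. Inserting one more $c$ into
the first run, or into the second, then gives two different words of
$L$ with equal values. This is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{no}]
For $f\in M$, let $H(f)$ be the number of heads with value in
$\{fb^i:i\geq0\}$, and let $T(f)$ be the number of tails with value in
$\{b^if:i\geq0\}$. Apply Lemma \ref{count} to each of the families in
Lemma \ref{onerun}, using the description of the non-neutral letter
given in the proof of that lemma. The first five families give
$$k=H(1)T(1)=H(x_r)T(1)=H(y_r)T(1)=H(1)T(w_r)=H(1)T(z_r).$$
Therefore
\begin{equation}\label{e_ends}
H(x_r)=H(y_r)=H(1),\qquad T(w_r)=T(z_r)=T(1).
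\end{equation}
In the last two families the non-neutral letter lies either in the head
or in the tail. Hence
\begin{equation}\label{e_six}
H(f)T(1)+H(1)T(f)=k\qquad\text{for } f\in\{p_1,p_2,p_3,q_1,q_2,q_3\}.
\end{equation}

We now use the other relations of $M$. For every $r$, a head counted by
$H(x_r)$ and a tail counted by $T(p_r)$ produce only elements
$x_rb^np_r=x_1p_1b^n$. By Lemma \ref{count},
$\sum_rH(x_r)T(p_r)\leq k$. The same argument applies to $y_r$ and $q_r$.
In view of (\ref{e_ends}), we get
\begin{equation}\label{e_left}
\sum_rH(1)T(p_r)\leq k,\qquad \sum_rH(1)T(q_r)\leq k.
\end{equation}
Next fix $r$. Since $p_rb^nw_r=b^np_rw_r=q_rb^nz_r$, Lemma \ref{count}
gives $H(p_r)T(w_r)+H(q_r)T(z_r)\leq k$. By (\ref{e_ends}),
\begin{equation}\label{e_right}
H(p_r)T(1)+H(q_r)T(1)\leq k\qquad\text{for } r=1,2,3.
\end{equation}
The left sides of the six equations (\ref{e_six}) have the same sum as
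the left sides of the five inequalities (\ref{e_left}) and
(\ref{e_right}). Thus $6k\leq5k$, which contradicts $k\geq1$.
\end{proof}

%
\section{Reduction rules for free products}\label{s_yes}
%

%
\subsection{The free product with $\Z_2$}\label{ss_z2}
%

We treat this case separately, because its system is short and it
already answers all three questions of the Introduction. Let $t$
generate $\Z_2$. The monoid $M*\Z_2$ is generated by
$$t,\qquad x_r,\qquad \bar y_r=y_rt,\qquad a\quad\text{and}\quad
\bar a=tat\quad\text{for } a\in A.$$
Let $\bar R_1$ be obtained from $R_1$ by putting bars on all letters.

\begin{proposition}\label{z2}
The rules $R_0$ and $\bar R_1$, together with
$$tt\to\emptyset,\qquad ta\to\bar at,\qquad t\bar a\to at\qquad(a\in A),$$
form a complete rewriting system for $M*\Z_2$.
\end{proposition}

\begin{proof}
The displayed relations say that $t^2=1$ and $\bar a=tat$. Modulo these,
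and with $y_r=\bar y_rt$, the relations $\bar R_1$ are equivalent to
$R_1$. Hence the rules present $M*\Z_2$.

Compare words first by the number of letters $t$. If these numbers are
equal, compare the segments into which the letters $t$ cut the words,
starting with the rightmost segment. Segments are compared by length and
then lexicographically, for an order of letters which extends $<_0$ on
unbarred letters and $<_1$ on barred ones. This is a well-ordering, and
every application of a rule decreases a word. So the rules are
terminating.

Overlaps within $R_0$ or within $\bar R_1$ were resolved in Section
\ref{ss_two}. Both reductions of $ttt$, $tta$ and $tt\bar a$ lead to $t$,
$a$ and $\bar a$, respectively. If $l\to l'$ is a rule of $R_0$ with
$l\in A^*$, then the two reductions of $tl$ lead to $\bar lt$ and
$\bar l't$. These reduce to a common word by $\bar R_1$, since $R_0$ and
$R_1$ generate the same congruence on $A^*$. The overlaps $t\bar l$, for
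rules $l\to l'$ of $R_1$ with $l\in A^*$, are resolved in the same way.
There are no others.
\end{proof}

%
\subsection{Gaps}\label{ss_gaps}
%

The rest of this section proves the general statement.

\begin{theorem}\label{yes}
If $B$ is FCRS and has a non-trivial one-sided unit, then $M*B$ is FCRS.
\end{theorem}

Let $S$ be a finite complete system for $B$ on an alphabet $\Sigma$.
Take a left invertible element of $B$ other than $1$, and let
$v\in\Sigma$ be the last letter of its normal form. Then $v$ is
irreducible, and its value is left invertible and different from $1$. Let
$U$ be the normal form of a left inverse of that value. Thus $U$ is a
non-empty word and $Uv$ has value $1$. Fix an integer $K$ which is at
least the length of $U$ and of every left side in $S$.

Our alphabet for $M*B$ consists of $\Sigma$ and of the {\em decorated
letters} $[\ve,s,\eta]$, where $s\in E$ and $\ve,\eta\in\{0,1\}$. The
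value of $[\ve,s,\eta]$ is that of $v^\ve sU^\eta$. Every word has the
form
\begin{equation}\label{e_word}
h_0\,[\ve_1,s_1,\eta_1]\,h_1\cdots[\ve_n,s_n,\eta_n]\,h_n,\qquad
h_i\in\Sigma^*.
\end{equation}
Put $\eta_0=\ve_{n+1}=0$. For $0\leq i\leq n$, the {\em $i$-th gap} of
the word is the triple $(\eta_i,h_i,\ve_{i+1})$. Its {\em content} is the
word $U^{\eta_i}h_iv^{\ve_{i+1}}\in\Sigma^*$, and its {\em value} is the
value of the content in $B$.

The {\em mode} of $[\ve,s,\eta]$ is $\ve$ if $s\in A$, it is $0$ if
$s=x_r$, and it is $1$ if $s=y_r$. The $i$-th gap has two parameters. The
first, $\lambda$, is the mode of the $i$-th decorated letter, with
$\lambda=0$ for $i=0$. The second, $\rho$, is $1$ if $i<n$ and
$s_{i+1}\in A$, and is $0$ otherwise. Changing the $i$-th gap does not
change its own parameters, or those of any earlier gap.

\begin{definition}\label{standard}
The {\em standard gap} $(\eta,h,\ve)$ with parameters $\lambda,\rho$ and
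value $\beta\in B$ is defined as follows.\\
(i) If $\lambda=\rho=1$ and $\beta=1$, it is $(1,\emptyset,1)$. This gap,
with these parameters, is called a {\em link}.\\
(ii) Otherwise, start with the normal form of $\beta$. If $\lambda=1$ and
this word begins with $U$, remove that prefix and set $\eta=1$; if not,
set $\eta=0$. If $\rho=1$ and the remaining word ends with $v$, remove
that letter and set $\ve=1$; if not, set $\ve=0$. Let $h$ be what is left.
\end{definition}

A gap is called standard if it is the standard gap for its own
parameters and value.

A {\em window} is a triple $(a,h,a')$, where $h\in\Sigma^*$ has length at
most $K$, and each of $a,a'$ is either a decorated letter or empty. Its
gap is the gap of the word $aha'$ lying between $a$ and $a'$, with the
parameters it has in that word. We use two finite families of rules.

\medskip
\noindent{\bf Gap rules.} For every window whose gap is not standard,
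rewrite $aha'$ by replacing that gap with the standard gap of the same
parameters and value. This changes only $h$, the last entry of $a$ and
the first entry of $a'$.

\medskip
\noindent{\bf Letter rules.} For every rule $s_1s_2\to s_1's_2'$ of
$R_\mu$, and all $\ve,\eta$ such that $[\ve,s_1,\mu]$ has mode $\mu$, take
$$[\ve,s_1,\mu]\,[\mu,s_2,\eta]\to[\ve,s_1',\mu]\,[\mu,s_2',\eta].$$

\medskip
\noindent Both kinds of rules preserve values, because $Uv$ has value $1$.

\begin{lemma}\label{local}
A gap of a word is standard if and only if no gap rule applies within it.
\end{lemma}

\begin{proof}
Let $(\eta,h,\ve)$ be a standard gap, and consider a window within it.
If both $a$ and $a'$ are present, then the window has the same gap and
parameters. Otherwise $\lambda\rho=0$ for the window, so case (ii) of
Definition \ref{standard} applies to it. Within a link, the non-empty
windows of this kind have gaps $(1,\emptyset,0)$ with $\lambda=1$ and
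$(0,\emptyset,1)$ with $\rho=1$, and these are standard. Within any other
standard gap, the content of the window is a subword of an irreducible
word, so it is irreducible. If $a$ is present, this content is a prefix
of the whole content and includes $U^\eta$, so (ii) returns the same
$\eta$. If $a'$ is present, it is a suffix of $hv^\ve$ and includes
$v^\ve$, so (ii) returns the same $\ve$. Hence the gap of the window is
standard.

Conversely, let $(\eta,h,\ve)$ be a non-standard gap. If $h$ has length
at most $K$, then the whole gap is the gap of a window. Suppose that $h$
is longer. If the content is reducible, then a left side of $S$
occurring in it cannot meet both $U^\eta$ and $v^\ve$. It therefore lies
in the content of a window with $a$ or $a'$ empty, and the gap of that
window is not standard. If the content is irreducible, then its value
is not $1$, and either $\eta$ or $\ve$ differs from the one prescribed by
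(ii). If $\eta$ differs, take the window formed by the preceding decorated
letter and the first $K$ letters of $h$. If only $\ve$ differs, take the
window formed by the last $K$ letters of $h$ and the following decorated
letter. In both cases a gap rule applies.
\end{proof}

%
\subsection{Termination and uniqueness}
%

\begin{lemma}\label{term}
The gap rules and the letter rules together are terminating.
\end{lemma}

\begin{proof}
We assign a weight to each gap. A link has a weight smaller than all
others. Any other gap $(\eta,h,\ve)$, with content $g$ and parameters
$\lambda,\rho$, has the weight
$$\big(d(g),\ |\eta-\eta^*|,\ |\ve-\ve^*|\big),$$
ordered lexicographically. Here $d(g)$ is the greatest length of a
sequence of $S$-reductions starting at $g$. It is finite, since $S$ is
finite and terminating. We put $\eta^*=1$ if $\lambda=1$ and $g$ begins
with $U$, and $\eta^*=0$ otherwise. We put $\ve^*=1$ if $\rho=1$ and
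$hv^\ve$ ends with $v$, and $\ve^*=0$ otherwise.

A gap rule applied within the $i$-th gap does not affect the weights of
the earlier gaps. We claim that it decreases the weight of the $i$-th
gap. By Lemma \ref{local}, that gap is not a link. If it becomes one, the
claim holds. Otherwise the rule replaces the content of the window with
its normal form. If that content was reducible, then $d(g)$ decreases. If
it was irreducible, then $g$ is unchanged, and one of the following
occurs.

(a) $\eta$ changes. A change from $0$ to $1$ requires that $\lambda=1$ and
that $g$ begin with $U$. A change from $1$ to $0$ requires $\lambda=0$. In
both cases $|\eta-\eta^*|$ drops from $1$ to $0$.

(b) $\eta$ stays the same and $\ve$ changes. Then the word $hv^\ve$ is
unchanged. A change from $0$ to $1$ requires that $\rho=1$ and that this
word end with $v$. A change from $1$ to $0$ requires $\rho=0$. In both
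cases $|\ve-\ve^*|$ drops from $1$ to $0$.

This proves the claim. A letter rule changes no gap, parameter or mode.
The first letter $s_i$ which it changes decreases with respect to
$<_\mu$, where $\mu$ is the mode of that letter.

Associate with the word (\ref{e_word}) the list of the weights of its
gaps, from left to right, followed by the positions of $s_1,\dots,s_n$ in
the orders given by their modes. All rules preserve $n$ and decrease this
list lexicographically.
\end{proof}

\begin{lemma}\label{unique}
Irreducible words with the same value in $M*B$ are equal.
\end{lemma}

\begin{proof}
In a word (\ref{e_word}), divide $s_1\cdots s_n$ into {\em blocks} by
cutting at the gaps whose value is not $1$. No block has value $1$ in $M$.
Hence the values of the blocks and the non-trivial values of the gaps
form the reduced expression of an element of the free product.
Consequently, two words of equal value have blocks which are equal in
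$M$. They also have the same $n$, the same type of $s_i$ for each $i$, and
the same value of the $i$-th gap for each $i$.

Let both words be irreducible. By Lemma \ref{local} all their gaps are
standard. The $0$-th gaps have the same parameters and value, so they
coincide. If the $i$-th gaps coincide, then the next decorated letters
have the same mode, so the next gaps have the same parameters and
coincide too. Thus the two words have the same gaps and the same modes.

Suppose that $s_i$ and $s_{i+1}\in A$ lie in one block, and let $\mu$ be
the mode of the $i$-th decorated letter. By Definition \ref{standard},
the $i$-th gap is $(\mu,\emptyset,\mu)$, so the next letter has mode $\mu$
as well. The mode is therefore constant on each piece of a block. It is
$0$ on $x$-pieces and $1$ on $y$-pieces. Since no letter rule applies, a
piece of mode $\mu$ is $R_\mu$-irreducible. Hence each block is
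$\mu$-reduced, where $\mu$ is the mode of its first letter. By Lemma
\ref{reduced}, the corresponding blocks of the two words coincide.
\end{proof}

Lemmas \ref{term} and \ref{unique} prove Theorem \ref{yes}. Together with
Proposition \ref{embed} and Theorem \ref{no}, this completes the proof of
Theorem \ref{main}.

%
\section{Applications}\label{s_appl}
%

We can now say exactly for which second factors question (1) has a
positive answer.

\begin{corollary}
For an FCRS monoid $B$ the following conditions are equivalent:
\begin{enumerate}
\item[(a)] $B$ has no one-sided units;
\item[(b)] every monoid $N$ for which $N*B$ is FCRS is itself FCRS;
\item[(c)] $M*B$ is not FCRS.
\end{enumerate}
\end{corollary}

\begin{proof}
Lemma \ref{face} gives (a) $\Rightarrow$ (b), Theorem \ref{no} gives
(b) $\Rightarrow$ (c), and Theorem \ref{yes} gives (c) $\Rightarrow$ (a).
\end{proof}

The monoid $M$ is a retract of $M*\Z$, which embeds in the right-angled
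Artin group $G*\Z$ by Proposition \ref{embed}. This answers question (2).

\begin{corollary}
There is an FCRS submonoid of a right-angled Artin group with a finitely
presented retract which is not FCRS.
\end{corollary}

Finally, we answer question (3).

\begin{corollary}
There is an FCRS monoid with a homomorphism onto $\Z_2$ whose kernel is
finitely presented but not FCRS.
\end{corollary}

\begin{proof}
The monoid $M*\Z_2$ is FCRS by Proposition \ref{z2}. The kernel of its
projection onto $\Z_2$ is generated by $M$ and $tMt$. By the uniqueness of
reduced expressions in a free product, it is isomorphic to $M*M$. Since
$M$ has no one-sided units, Lemma \ref{face} and Theorem \ref{no} show
that $M*M$ is not FCRS.
\end{proof}

The argument of Section \ref{s_no} relies on the fact that the elements
considered there have very few factorizations, and this has no
counterpart in a group. The following case of question (1) is therefore
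left open.

\begin{question}
If $H$ is a group and $H*\Z_2$ is FCRS, must $H$ be FCRS?
\end{question}

\begin{thebibliography}{CGM}

\bibitem[BO]{BO} R. V. Book, F. Otto, {\em String-Rewriting Systems},
Springer, 1993.

\bibitem[CGM]{CGM} A. J. Cain, R. D. Gray, A. Malheiro, On finite complete
rewriting systems, finite derivation type, and automaticity for
homogeneous monoids, {\em Inform. and Comput.} {\bf 255} (2017), 68--93.

\bibitem[GS]{GS} J. R. J. Groves, G. C. Smith, Soluble groups with a finite
rewriting system, {\em Proc. Edinburgh Math. Soc.} {\bf 36} (1993),
283--288.

\bibitem[KN]{KN} D. Kapur, P. Narendran, A finite Thue system with
decidable word problem and without equivalent finite canonical system,
{\em Theoret. Comput. Sci.} {\bf 35} (1985), 337--344.

\bibitem[Ne]{Ne} M. H. A. Newman, On theories with a combinatorial
definition of ``equivalence'', {\em Ann. of Math.} {\bf 43} (1942),
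223--243.

\bibitem[Ot]{Ot} F. Otto, Modular properties of monoids and
string-rewriting systems, in: {\em Algebraic Engineering}, World
Scientific, 1999.

\bibitem[OKK]{OKK} F. Otto, M. Katsura, Y. Kobayashi, Infinite convergent
string-rewriting systems and cross-sections for finitely presented
monoids, {\em J. Symbolic Comput.} {\bf 26} (1998), 621--648.

\bibitem[PW]{PW} S. J. Pride, J. Wang, Rewriting systems, finiteness
conditions and associated functions, in: {\em Algorithmic Problems in
Groups and Semigroups}, Birkh\"auser, 2000, 195--216.

\bibitem[Sq]{Sq} C. C. Squier, Word problems and a homological finiteness
condition for monoids, {\em J. Pure Appl. Algebra} {\bf 49} (1987),
201--217.

\bibitem[SOK]{SOK} C. C. Squier, F. Otto, Y. Kobayashi, A finiteness
condition for rewriting systems, {\em Theoret. Comput. Sci.} {\bf 131}
(1994), 271--294.

\end{thebibliography}

\end{document}
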